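# The sharp entropy bound for embedded self-shrinkers of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entropy of Angenent's shrinking doughnut $A_n\subset\mathbb R^{n+1}$ is strictly decreasing in $n$. Its ratio to the entropy of $S^{n-1}$ is strictly increasing, and the limit of this ratio is given by a planar isoperimetric problem. Hence the Angenent torus in $\mathbb R^3$ has the largest entropy among all complete embedded rotationally symmetric self-shrinkers of all dimensions. Every such shrinker satisfies $\lambda(\Sigma^n)<1.233\,\lambda(S^{n-1})<15/8$.

## 1. Introduction

A hypersurface $\Sigma^n\subset\mathbb R^{n+1}$ is a self-shrinker if $H=\frac12\langle p,\nu\rangle$ at every $p\in\Sigma$. The entropy of a properly embedded self-shrinker equals its Gaussian area [CM]:
$$\lambda(\Sigma)=(4\pi)^{-n/2}\int_\Sigma e^{-|p|^2/4}.$$
For $n\ge2$, let $\mathcal R_n$ be the set of complete connected embedded self-shrinkers in $\mathbb R^{n+1}$ that are rotationally symmetric about a line through the origin. It contains Angenent's doughnut $A_n\cong S^1\times S^{n-1}$ [A].

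### Previous results

Ma, Muhammad and Møller [MMM] proved $\lambda\le E_n$ on $\mathcal R_n$, with explicit constants $2<E_n\le E_2\approx2.2476$ that tend to $\sqrt{4\pi/3}\approx2.0467$. They deduced compactness and finiteness theorems. Those two theorems have since been superseded by a classification.

**Theorem U** (Kleene–Møller [KM]; Perdomo–Wei [PW, Corollary 1.3]). *Up to rotation, $\mathcal R_n$ consists of the hyperplane, the round sphere, the round cylinder $\mathbb R\times S^{n-1}$, and $A_n$.*

Duan [D] also proved the case $n=2$. Uniqueness among reflection-symmetric doughnuts is also proved by Peng [P], who credits the first proof to Y. Liu.

Drugan and Nguyen [DN] constructed a doughnut of entropy less than $2$ in each dimension. With Theorem U this gives $\lambda<2$ on $\mathcal R_n$, which to my knowledge is the best bound proved so far.

Numerically, Berchenko-Kogan [BK] found $\lambda(A_2)\approx1.85122$, and Luo, Wei and Zhang [LWZ] found that $\lambda(A_n)$ decreases for $2\le n\le5\cdot10^7$. I know of no earlier proof of this monotonicity, or of a dimension-free bound by a constant smaller than $2$.

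### New results

Put $\Lambda_n=\lambda(A_n)$ and $\kappa_n=\Lambda_n/\lambda(S^{n-1})$.

**Theorem 1.**

(a) *The sequence $\Lambda_n$ is strictly decreasing.*

(b) *The sequence $\kappa_n$ is strictly increasing.*

(c) *Its limit is*
$$\kappa_\infty=\frac1{\sqrt{4\pi}}\min_\gamma\oint_\gamma e^{-x^2/4-y^2/2}\,d\sigma<1.233 .$$
*Here $\sigma$ is arclength, and $\gamma$ ranges over smooth simple closed plane curves of positive curvature that are symmetric in both axes and enclose area $4\pi/3$. The profile curves of $A_n$, translated by $-\sqrt{2(n-1)}$ in the radial direction, converge smoothly to a minimizer.*

**Theorem 2.** *For every $n\ge2$ and every $\Sigma\in\mathcal R_n$,*
$$\lambda(\Sigma)\le\Lambda_2<\tfrac{15}8\qquad\text{and}\qquad\lambda(\Sigma)<\kappa_\infty\,\lambda(S^{n-1})<1.233\,\lambda(S^{n-1}).$$
*Equality $\lambda(\Sigma)=\Lambda_2$ holds only for the Angenent torus in $\mathbb R^3$. Neither $\Lambda_2$ nor $\kappa_\infty$ can be replaced by a smaller constant independent of $n$. Moreover, $\max_{\mathcal R_n}\lambda=\sqrt2\,\kappa_\infty+O(1/n)$.*

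The explicit bound is below $1.875$, $1.815$ and $1.792$ for $n=2,3,4$, and its limit is below $1.744$. The numerical value in [BK] gives $\kappa_2\approx1.2176$. Granting that value, part (b) shows that the explicit bound is within $1.3\%$ of optimal in every dimension. The proofs do not use it.

Besides Theorem U and standard ODE and parabolic theory, we use two facts.

- The entropy $\lambda(S^j)$ decreases strictly from $\lambda(S^1)=\sqrt{2\pi/e}$ to $\sqrt2$ (Stone [S]).
- A closed embedded self-shrinker with nontrivial first homology has entropy at least $\lambda(S^1)$ (Hershkovits–White [HW]).

Theorem U, which rests on the preprint [PW], is used only in Section 7. Without it, we still obtain a sequence of embedded doughnuts whose entropies satisfy (a), (b) and $\kappa_n<1.233$.

### Method

We treat $m=n-1$ as a real parameter and continue a closed profile curve from $m=\infty$ down to $m=1$. Along the way we show that the part of the curve facing the axis stays at least as steep as the part facing away from it. This ordering lets us pair the points inside and outside the shrinking cylinder. The pairing determines the signs of both derivatives in $m$.

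## 2. The dimension as a parameter

For real $m\ge1$ put $R=\sqrt{2m}$ and $\varepsilon=1/R$. Let $x$ be the axial coordinate and $r$ the distance to the axis. Put
$$y=r-R,\qquad \xi=r/R=1+\varepsilon y,\qquad u=\log\xi,$$
and define
$$z=\frac{y(2+\varepsilon y)}{2\xi},\qquad M=\frac1{2\xi^2},\qquad G=z_y=\frac12+M,\qquad \rho=e^{-\int_0^yz},\qquad w=e^{-x^2/4}\rho .$$
These definitions also make sense at $\varepsilon=0$, where $w=e^{-x^2/4-y^2/2}$. Throughout, $0\le\varepsilon\le1/\sqrt2$. For $\varepsilon>0$,
$$z=\frac r2-\frac mr=R\sinh u,\qquad \rho=\Big(\frac rR\Big)^me^{(R^2-r^2)/4}=e^{-mh(u)},\qquad h(u)=\frac{e^{2u}-1}2-u .$$
Note that $h(u)>h(-u)$ for $u>0$.

Write $L(\gamma)=\int_\gamma w\,d\sigma$ and $I=\int_0^\infty\rho\,dr$. When $m=n-1$, profile curves of self-shrinkers are the geodesics of $w^2(dx^2+dy^2)$. Entropy is proportional to $L$, and the hyperplane has entropy $1$. Hence the shrinker $\Sigma_\gamma$ with profile $\gamma$ and the cylinder satisfy
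$$\lambda(\Sigma_\gamma)=L(\gamma)/I,\qquad \lambda(S^{n-1})=\lambda(\mathbb R\times S^{n-1})=\sqrt{4\pi}/I. \tag{1}$$

We parametrize a convex curve by its outer normal $(c,s)=(\cos\theta,\sin\theta)$. A prime denotes $d/d\theta$. With $k$ the Euclidean curvature, the geodesic equation is
$$x'=-s/k,\qquad y'=c/k,\qquad k=\tfrac12xc+zs. \tag{2}$$

An **oval** is a solution of (2) on $[-\pi/2,\pi/2]$ with $\xi>0$, $k>0$ and $x(\pm\pi/2)=0$. Together with its mirror image in $x=0$, it forms a smooth convex closed geodesic. We write $(a,y_0)$ for its point at $\theta=0$.

A dot denotes $d/d\sigma=k\,d/d\theta$. From (2),
$$(wc)^{\cdot}=-zw,\qquad (ws)^{\cdot}=\tfrac12xw,\qquad (wk)^{\cdot}=Msc\,w. \tag{3}$$

**The two arcs.** The *upper arc* of an oval is the part $0\le\theta\le\pi/2$. The *lower arc* is the remaining part, always described in the reflected form $(x(-\theta),-y(-\theta))$ for $0\le\theta\le\pi/2$. The reflection changes the signs of $y$ and $z$ and preserves $\xi,M,G,w,k$. Thus (2), (3) and $z_y=G$ hold on both arcs. When we discuss the oval as a whole, we use the original coordinates.

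Let $b_+,k_+$ be the values of $y,k$ at $\theta=\pi/2$ on the upper arc, and $b_-,k_-$ the values on the lower arc. At these points $z=k>0$, so $b_\pm>0$. On either arc put
$$X=x\cot\theta,\qquad P=\frac ks=z+\frac X2,\qquad Y=\frac{2ks}G .$$
The function $X$ decreases from $\infty$ to $0$, and
$$-X_y=1+\frac{xk}{s^2c}=1+\frac{X^2+x^2}2+\frac{zX}{c^2}. \tag{4}$$

The next lemma, and the function $\Psi$ in its proof, are adapted from [PW, Proposition 3.2]; see also [D, Lemma 8].

**Lemma 3.** *Every oval has $a<\sqrt2$. On its arcs, $k\le c/x$ and $1/a\le c/x\le k_\pm$.*

*Proof.* On the whole oval put
$$Q=y+\tfrac\varepsilon2(x^2+y^2-2),\qquad \Psi=\xi w(c-xk).$$
Using (3) and $\frac12-M=\varepsilon z/\xi$, we get
$$\dot Q=\xi c-\varepsilon xs,\qquad (\dot Q/c)^{\cdot}=\frac{\varepsilon(c-xk)}{c^2},\qquad \dot\Psi=c^2(w\dot Q)^{\cdot}=-c^2wQ .$$
We have $\dot Q>0$ on $(-\pi/2,0]$, and $\dot Q=\Psi=0$ at $\pm\pi/2$.

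Suppose $\dot Q<0$ on a maximal interval $(\theta_1,\theta_2)\subset(0,\pi/2)$. Then $\varepsilon>0$, and the second identity gives $\Psi(\theta_1)\le0\le\Psi(\theta_2)$. But integrating the third identity by parts gives
$$\Psi(\theta_2)-\Psi(\theta_1)=\int_{\theta_1}^{\theta_2}2sc\,w\dot Q\,d\theta<0,$$
a contradiction.

So the nonconstant analytic function $Q$ is strictly increasing. Hence $\Psi$ first increases and then decreases, and $xk<c$ on $(-\pi/2,\pi/2)$. At $\theta=0$ this reads $a^2<2$. Finally, $(x/c)'=s(xk-c)/(kc^2)$, so on each arc $x/c$ decreases from $a$ to $1/k_\pm$. ∎

## 3. Ordered ovals

Call an oval **ordered** if $x(-\theta)\le x(\theta)$ for $0\le\theta\le\pi/2$. Equivalently, at each value of $x$ the lower arc is at least as steep as the upper arc.

On the whole oval put
$$B=e^{-x^2/4}c,\qquad S=e^{-x^2/4}|s|=\sqrt{e^{-x^2/2}-B^2}.$$
By (3), $\dot B=-zs^2e^{-x^2/4}$. So $B$ increases strictly from $0$ to some $B_0<1$ on $\{y\le0\}$, and decreases strictly to $0$ on $\{y\ge0\}$.

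We pair the two points that have the same value of $B$. The subscript $1$ refers to the point with $y\le0$, and the subscript $2$ to the point with $y\ge0$. Wherever $sz\ne0$,
$$\frac{d\log\rho}{dB}=\frac B{S^2},\qquad S\frac{dx}{dB}=\frac{\operatorname{sgn}s}z,\qquad ws^2\,d\sigma=\frac\rho{|z|}\,|dB|. \tag{5}$$

**Lemma 4.** *An ordered oval has $y_0\ge0$ and $k_+\le k_-$. Also $x_1\le x_2$ and $\rho_2\le\rho_1$ for all $B\in[0,B_0]$.*

*Proof.* Near $\theta=0$ we have $k=a/2+z(y_0)\theta+O(\theta^2)$. Hence
$$x(\theta)-x(-\theta)=\frac{8z(y_0)}{3a^2}\theta^3+O(\theta^4),$$
which gives $y_0\ge0$. Near $\pi/2$ we have $x(\pm\theta)\sim(\pi/2-\theta)/k_\pm$, which gives $k_+\le k_-$.

Since $y_0\ge0$, we have $\theta_1\le0$. If also $\theta_2\le0$, then $x_1\le x_2$ because $x$ increases on $[-\pi/2,0]$.

Suppose $\theta_2>0$ and $x_2<x_1$. Then $c_2<c_1$, so $-\theta_2<\theta_1$. The ordering gives $B(-\theta_2)\ge B(\theta_2)=B(\theta_1)$. This contradicts the strict increase of $B$ on $\{y\le0\}$.

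Thus $x_1\le x_2$, and so $S_2\le S_1$. By (5), $\rho_2/\rho_1$ is nondecreasing in $B$. It equals $1$ at $B_0$. ∎

**Lemma 5.** *An ordered oval with $\varepsilon>0$ satisfies $|u|\le4$.*

*Proof.* The inequality $k_+\le k_-$ says $\max u\le-\min u$. So suppose $\min u<-4$. Then $\min\xi<0.02$. Lemma 4 at $B=0$ gives
$$h(\max u)\ge h(-4)>3.5>h(\log3.2),$$
so $\max\xi>3.2$. Thus $x$ is a positive smooth function of $\xi\in[0.02,3.2]$.

Let $\mathcal D=\partial_\xi^2+(\xi^{-1}-\xi)\partial_\xi+1$. By (2),
$$\mathcal Dx=-2mk/c^3+2k/c\le0.$$
For $\psi=(\xi-0.02)(3.2-\xi)$, the AM–GM inequality gives
$$\mathcal D\psi=\xi^2+3.22/\xi-4.064\ge3(1.61)^{2/3}-4.064>0.$$
Let $C=\max\psi/x>0$. Then $\psi-Cx$ has an interior maximum equal to $0$, while $\mathcal D(\psi-Cx)>0$. This is impossible. ∎

**Lemma 6.** *On the lower arc of an ordered oval, $X>\sqrt2$ wherever $z\le0$.*

*Proof.* We first show that $xk\ge s^2c$ on the lower arc. (For $n=2$ this inequality appears in [D, Lemma 9].) By (3),
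$$\big(w(xk/s^2-c)\big)^{\cdot}=wX\big(M-\tfrac12-2P^2\big).$$
The function being differentiated vanishes at $\theta=\pi/2$. So it suffices to show $2P^2\ge M-\frac12$.

This is clear if $M\le\frac12$. Otherwise $\varepsilon>0$, and on the lower arc $z=m/r-r/2>0$ and $M-\frac12=z/r$. At $r=\sqrt{2m-1}$ we have $m/r-r/2\le\frac12<k_-$, by Lemma 3. Hence $r_{\min}<\sqrt{2m-1}$. By (4), $X\ge r-r_{\min}$, so
$$z+X-\frac1{2r}\ge\frac{2m-1}{2r}+\frac r2-r_{\min}\ge\sqrt{2m-1}-r_{\min}>0.$$
Therefore $2P^2\ge2z(z+X)>z/r$, as required.

Now (4) gives $-X_y\ge2$. So the value $X_0$ of $X$ at $y=0$ satisfies $X_0\ge2b_-$. Since $X$ is decreasing, it remains to exclude $X_0\le\sqrt2$.

Suppose $X_0\le\sqrt2$. On the part $-y_0<y\le0$ of the lower arc, (4) and $x^2<2$ give $-X_y\le2+X^2/2$. Hence
$$y_0\ge\int_{\sqrt2}^\infty\frac{dX}{2+X^2/2}=\arctan\sqrt2>\frac1{\sqrt2}.$$
On the upper arc $k\le k_+=z(b_+)\le b_+$, so
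$$b_+-y_0=\int_0^{\pi/2}\frac ck\,d\theta\ge\frac1{b_+}.$$
These two inequalities give $b_+>\sqrt2$. The inequality $k_-\ge k_+$ is equivalent to $b_-\ge b_+/(1+\varepsilon b_+)$. Thus $b_->1/\sqrt2$ and $X_0>\sqrt2$, a contradiction. ∎

On either arc, (2) and (3) give
$$\Gamma:=\frac{d\log(ks)}{dy}=2P+\frac MP-\frac x{2sc}=(1-\tan^2\theta)P+\frac MP+\frac z{c^2}. \tag{6}$$
By Lemma 3, $\frac{x}{2sc}\le\frac a{2s}<\frac1{\sqrt2\,s}$.

**Lemma 7.** *For an ordered oval, $\Gamma>0$ on the upper arc for $0<\theta\le\pi/2$. On both arcs, $Y$ is strictly increasing on the part where $z\ge0$.*

*Proof. Upper arc.* Here $z\ge0$ by Lemma 4. For $\theta\le\pi/4$, the second form in (6) is positive.

For $\theta\ge\pi/4$, the first form gives $\Gamma>2P+M/P-1$. The right side is nonnegative if $M\ge1/8$. If $M<1/8$, then $\xi>2$ and $P\ge z>3/4$, so it is again nonnegative. Since $G$ is nonincreasing on this arc, $Y$ is strictly increasing.

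*Lower arc.* Where $z\ge0$, put $\mu=\sqrt M\ge1/\sqrt2$. Since $\varepsilon\le1/\sqrt2$,
$$z\ge\mu-\frac1{2\mu},\qquad \frac{d\log G}{dy}=\frac{2\varepsilon M}{\xi G}\le\frac{4\mu^3}{1+2\mu^2}\le2\mu-\frac1{2\mu}.$$
So it suffices to show $\Gamma>2\mu-\frac1{2\mu}$.

If $\tan^2\theta\le\frac12$, the second form in (6) gives $\Gamma\ge\sqrt2\,\mu+z$, which suffices.

Otherwise $s^2>\frac13$, and the first form gives $\Gamma\ge2\sqrt2\,\mu-\sqrt{3/2}$. This suffices because
$$(2\sqrt2-2)\mu+\frac1{2\mu}\ge2\sqrt{\sqrt2-1}>\sqrt{3/2}.\qquad∎$$

## 4. Continuation in the dimension

Solve (2) with initial point $(a,y_0)$ at $\theta=0$, and put
$$F(a,y_0,\varepsilon)=\big(x(\pi/2),\,x(-\pi/2)\big).$$
Near the data of an oval, $F$ is real analytic and its zeros are ovals.

**Proposition 8.** *At an ordered oval, the derivative of $F$ with respect to $(a,y_0)$ is invertible.*

*Proof.* Let $(\hat x,\hat y)$ solve the linearization of (2), and put $J=c\hat x+s\hat y$. Then $J'=-s\hat x+c\hat y$, and
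$$\mathcal JJ:=k^2(J''+J)+\tfrac12J+Ms(sJ+cJ')=0.$$
By (2) and (3),
$$\mathcal JJ=\frac kw(wkJ')'+\big(k^2+\tfrac12+Ms^2\big)J,\qquad \mathcal Js=Gs,\qquad \mathcal J(xc)=2ks^2 .$$

A nonzero element of the kernel gives $J\not\equiv0$ with $J'(\pm\pi/2)=0$. Choosing the sign of $J$, and then one of the two arcs, we obtain a nonzero solution on that arc with
$$J(0)\ge0,\qquad J'(0)\ge0,\qquad J'(\pi/2)=0.$$
We will show that $J>0$ on $(0,\pi/2]$. This is a contradiction, since it implies
$$0<\int_0^{\pi/2}\frac wkJ\,\mathcal Js\,d\theta=\big[wk(cJ-sJ')\big]_0^{\pi/2}=-(wkJ)(0)\le0.$$

Let $\theta_0\ge0$ be the first angle on the arc at which $z\ge0$. If $\theta_0>0$, then $z=0$ and $G=1$ there, so $Y(\theta_0)=(s^2X)(\theta_0)$. In all cases $Y<X$ at $\theta_0$. By Lemma 7, $X$ and $Y$ cross at exactly one angle $\theta_*\in(\theta_0,\pi/2)$, at a value $\alpha>Y(\theta_0)$. Put
$$\Phi=xc-\alpha s=s(X-\alpha),\qquad W=wk(\Phi J'-J\Phi').$$
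Then
$$\mathcal J\Phi=Gs(Y-\alpha),\qquad W'=-\frac wkJ\,\mathcal J\Phi.$$
We have $\Phi>0>\mathcal J\Phi$ on $(\theta_0,\theta_*)$, and $\Phi<0<\mathcal J\Phi$ on $(\theta_*,\pi/2]$.

*Step 1: $J>0$ on $(0,\theta_0]$ and $W(\theta_0)>0$.* Clearly $J>0$ for small $\theta>0$. If $\theta_0=0$, then $W(0)=wk\,(aJ'(0)+\alpha J(0))>0$.

Suppose $\theta_0>0$. As long as $J>0$, put $\beta=-k(cJ'+sJ)/J$ and $v=1/X$. The equation $\mathcal JJ=0$ and (4) become
$$\beta_y=\frac12+\frac{z\beta+\beta^2}{c^2},\qquad v_y=\frac12+\frac{zv+v^2}{c^2}+\Big(\frac12-v^2\Big)\tan^2\theta .$$
On $[0,\theta_0]$ the last term is nonnegative by Lemma 6. Also $\beta(0^+)\in[-\infty,0]$ and $v(0)=0$. Hence $\beta\le v$. At a first zero of $J$ we would have $\beta\to+\infty$, so $J>0$ on $(0,\theta_0]$.

At $\theta_0$ we have $s^2X<\alpha<X$, and therefore
$$-\frac{k(c\Phi'+s\Phi)}\Phi=\frac{sc^2+\alpha k}{s(X-\alpha)}>\frac1X\ge\beta .$$
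This says that $W(\theta_0)>0$.

*Step 2: $J>0$ on $(\theta_0,\theta_*]$.* On this interval $W$ increases as long as $J>0$. At a first zero of $J$ we would have $W=wk\Phi J'\le0$, which is impossible.

*Step 3: $J$ has no zero in $(\theta_*,\pi/2]$.* Since $J'=\Phi'=0$ at $\pi/2$, we have $J(\pi/2)\ne0$ and $W(\pi/2)=0$. Suppose $J$ has a last zero $\bar\theta>\theta_*$. For this step, choose the sign of $J$ so that $J>0$ after $\bar\theta$. Then $W'<0$ there, so $W(\bar\theta)>0$. But $W(\bar\theta)=wk\Phi J'<0$. ∎

**Lemma 9.** *Every oval whose data $(a,y_0,\varepsilon)$ are sufficiently close to those of an ordered oval is itself ordered.*

*Proof.* On the two arcs, regard $x$ as a function $x_\pm(X)$ of $X\in[0,\infty]$. Put
$$\tau=\max_X\,x_-(X)/x_+(X).$$
The function $x^2(1+X)/X=x^2+xs/c$ is positive and continuous on each closed arc, and it depends continuously on the oval. So $x_-/x_+$ is jointly continuous in $X\in[0,\infty]$ and in the oval. It equals $\sqrt{k_+/k_-}$ at $X=0$ and $1$ at $X=\infty$. Thus $\tau\ge1$ depends continuously on the oval, and $\tau=1$ exactly when the oval is ordered.

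On the upper arc of the given ordered oval,
$$s\Gamma=2k+Ms^2/k-x/(2c)$$
is positive on $[0,\pi/2]$. This follows from Lemma 7 and the value $a/2$ at $\theta=0$. So on the upper arc of every sufficiently close oval, the function
$$E=\frac{ks}{c^2+\tau^2s^2}\qquad\text{satisfies}\qquad(\log E)'=\frac c{ks}\Big(s\Gamma-\frac{2(\tau^2-1)ks^2}{c^2+\tau^2s^2}\Big)\ge0.$$
In particular, $E$ is nonincreasing in $x$.

Suppose such an oval has $\tau>1$. Let $\varphi_\pm(x)=\pi/2-\theta$ be the slope angles of its arcs. By (2),
$$\varphi_x-\tfrac x2\tan\varphi=z,\qquad z_x=-G\tan\varphi.$$
Stretch the upper arc horizontally, defining $\tilde\varphi$ by $\tan\tilde\varphi(\tau x)=\tau^{-1}\tan\varphi_+(x)$. Then
$$\big(\tilde\varphi_x-\tfrac x2\tan\tilde\varphi\big)\big|_{\tau x}=\big(z-(\tau^2-1)E\big)\big|_x .$$
Put $G_0=G(y_0)$ and
$$\mathcal N\varphi=\big(\varphi_x-\tfrac x2\tan\varphi\big)_x+G_0\tan\varphi.$$
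Since $\varepsilon\ge0$, we have $G\le G_0$ on the upper arc and $G\ge G_0$ on the lower arc. Hence $\mathcal N\tilde\varphi\ge0\ge\mathcal N\varphi_-$.

By the definition of $\tau$, the difference $d=\varphi_--\tilde\varphi$ is nonnegative on $[0,a)$, and $d=d_x=0$ at some point of $[0,a)$. (If the maximum defining $\tau$ occurs at $X=0$, use $\tilde\varphi_x(0)=k_+/\tau^2=k_-$.) Also
$$d_{xx}+q_1d_x+q_0d\le0$$
with coefficients that are locally bounded on $[0,a)$. The strong maximum principle and Hopf's lemma give $d\equiv0$. This contradicts $\varphi_-(a)=\pi/2>\tilde\varphi(a)$. ∎

**Proposition 10.** *An ordered oval with $\varepsilon=0$ extends to a real analytic family of ordered ovals for $0\le\varepsilon\le1/\sqrt2$.*

*Proof.* By Proposition 8, Lemma 9 and the implicit function theorem, each ordered oval lies on a locally unique analytic branch of ordered ovals.

Suppose the family is defined on $[0,\bar\varepsilon)$ with $\bar\varepsilon>0$, and let $\varepsilon_j\uparrow\bar\varepsilon$. By Lemmas 3 and 5, the corresponding ovals stay in a compact subset of $\{r>0\}$. So $k_\pm$ are bounded, and $a\ge1/k_\pm$ is bounded away from zero. By (3), $wk$ is smallest at $\theta=0$, so $k$ is bounded away from zero too.

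A subsequence therefore converges to an oval at $\bar\varepsilon$, and this oval is ordered. By local uniqueness, the branch through it extends the family to $\bar\varepsilon$, and beyond if $\bar\varepsilon<1/\sqrt2$. ∎

## 5. The key inequalities

In this section $\varepsilon>0$. Put $\delta=I^{-1}\int_0^\infty u\rho\,dr$. Integrating by parts with $\rho_r=-z\rho$ gives
$$RI\delta=\int_{\mathbb R}e^{-mh(u)}\frac d{du}\Big(\frac u{\sinh u}\Big)du.$$
Since $h(u)>h(-u)$ for $u>0$, it follows that $\delta>0$.

**Proposition 11.** *On an ordered oval,*
$$0<\int uw\,d\sigma<\delta\int w\,d\sigma .$$

### Proof of the upper inequality

As in Stein's method, let
$$f=\rho^{-1}\int_0^r(u-\delta)\rho\,dr,$$
which solves $f_r-zf=u-\delta$. By (3), $(fwc)^{\cdot}=w(u-\delta-f_rs^2)$. For $r\ne R$ put $K=R^3f_r/z$. Then (5) gives
$$\int(u-\delta)w\,d\sigma=\int f_rs^2w\,d\sigma=R^{-3}\int_0^{B_0}(\rho_2K_2-\rho_1K_1)\,dB. \tag{7}$$

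We now estimate $K$. The function $\rho K=R^3\rho\,\big(f+(u-\delta)/z\big)$ tends to $0$ as $r\to0$ and as $r\to\infty$. Since $\delta>0$,
$$(\rho K)_r=R^3\rho\Big(\frac{u-\delta}z\Big)_r>R^3\rho\Big(\frac uz\Big)_r=N(u)\,\rho_r,$$
where
$$N(u)=e^{-u}\,\frac{u\cosh u-\sinh u}{\sinh^3u}.$$
Consequently
$$K(r)<\frac1{\rho(r)}\int_r^\infty N\,|d\rho|\quad(r>R),\qquad K(r)>\frac1{\rho(r)}\int_0^rN\,d\rho\quad(r<R). \tag{8}$$
Both right sides are averages of $N$.

*Outside the cylinder.* For $u>0$, comparing power series gives $u\cosh u-\sinh u\le\frac13u^2\sinh u$. So $N(u)\le\frac13e^{-u}(u/\sinh u)^2$. This bound is decreasing, and it is less than $0.116$ at $u=5/6$. Therefore
$$K<\tfrac13\ \text{ for }u>0,\qquad K<0.12\ \text{ for }u\ge\tfrac56. \tag{9}$$

*Inside the cylinder.* Write $u=-t$. For $t\ge2$ we have $N(-t)\ge4(t-1)e^{-t}$, and this lower bound is decreasing. In the same range,
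$$-\frac{d\log\rho}{dt}=m(1-e^{-2t})>0.9.$$
So the probability measure in the second average of (8) gives mass at most $e^{-0.9\eta}$ to $\{u<-t-\eta\}$. That average is therefore at least
$$\int_0^\infty4(t+\eta-1)e^{-t-\eta}\cdot0.9e^{-0.9\eta}\,d\eta=4e^{-t}\Big(\frac9{19}(t-1)+\frac{90}{361}\Big).$$
This expression is decreasing for $t\ge2$. It exceeds $0.39$ at $t=2$ and $0.122$ at $t=4$.

For $0<t\le2$, the inequality $\sinh t\le te^{t^2/6}$ gives
$$N(-t)\ge\tfrac13e^t(t/\sinh t)^3\ge\tfrac13e^{t-t^2/2}\ge\tfrac13.$$
So the average stays at least $\frac13$ on this range. Thus
$$K>\tfrac13\ \text{ for }-2\le u<0,\qquad K>0.12\ \text{ for }-4\le u<0. \tag{10}$$

*Conclusion.* By Lemmas 4 and 5, $h(u_2)\ge h(u_1)$ and $u_1\ge-4$. If $u_1<-2$, then $h(u_2)>\frac32>h(\frac56)$, so $u_2>\frac56$. In every case, (9) and (10) give $K_2<K_1$ and $K_1>0$. Since $\rho_2\le\rho_1$, the last integrand in (7) is negative. ∎

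### Proof of the lower inequality

Put $Z_i(B)=|z_i|$. Both functions decrease to $0$ as $B\uparrow B_0$.

*Step 1.* We claim that
$$\int_0^{\bar B}\rho_1\Big(\frac1{Z_2}-\frac1{Z_1}\Big)dB\ge0\qquad\text{for }0<\bar B<B_0. \tag{11}$$

Let $S_B(t)=\sqrt{e^{-t^2/2}-B^2}$, and let $x_B$ be its positive zero. Define
$$\Delta(B)=\begin{cases}\displaystyle\int_{x_1}^{x_2}S_B\,dt&\text{if }s_2\ge0,\\[8pt] \displaystyle\int_{x_1}^{x_B}S_B\,dt+\int_{x_2}^{x_B}S_B\,dt&\text{if }s_2\le0.\end{cases}$$
The two definitions agree when $s_2=0$, because then $x_2=x_B$. So $\Delta$ is continuous, and $\Delta(0^+)=0$.

By Lemma 4, $\Delta\ge0$, and all the integrals run over $t\ge x_1$, where $S_B(t)\le S_1$. On that range,
$$\partial_BS_B=-\frac{B}{S_B}\le-\frac B{S_1^2}\,S_B.$$
Using (5) for the endpoint terms, we obtain, wherever $s_2\ne0$,
$$\frac{d\Delta}{dB}\le\frac1{Z_2}-\frac1{Z_1}-\frac B{S_1^2}\Delta .$$
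By (5) again, this is
$$\frac d{dB}(\rho_1\Delta)\le\rho_1\Big(\frac1{Z_2}-\frac1{Z_1}\Big).$$
Integrating proves (11).

*Step 2.* For $\zeta>0$ put
$$T_1(\zeta)=\int(-z-\zeta)^+w\,d\sigma,\qquad T_2(\zeta)=\int(z-\zeta)^+w\,d\sigma .$$
We claim that $T_2\le T_1$, with strict inequality for $\zeta<k_+$. If $\zeta\ge k_+$, then $T_2=0$. So assume $\zeta<k_+$.

For $t>0$, let $\varrho_1(t)$ and $\varrho_2(t)$ be the values of $\rho$ at $z=-t$ and $z=t$. Both are decreasing in $t$. Also $\varrho_2<\varrho_1$, because $h(u)>h(-u)$ for $u>0$. Put
$$H_i(Z)=\int_\zeta^Z\varrho_i(t)\,\frac{dt}{t^2}.$$
Since $wc=\rho B$, (3) gives $|z|\,w\,d\sigma=|d(\rho B)|$. Integration by parts and Fubini's theorem give
$$T_i=\int\Big(1-\frac\zeta{Z_i}\Big)^+d(\rho_iB)=\zeta\iint_{\zeta<t<Z_i(B)}\frac{\varrho_i(t)}{t^2}\,dt\,dB=\zeta\int_0^{B_0}H_i(Z_i)^+\,dB .$$

Define $\bar B$ by $Z_2(\bar B)=\zeta$. For $B<\bar B$,
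$$H_2(Z_2)<H_1(Z_2)\le H_1(Z_1)+\rho_1\Big(\frac1{Z_1}-\frac1{Z_2}\Big).$$
The second inequality holds for either order of $Z_1$ and $Z_2$, because $\varrho_1$ is decreasing and $\varrho_1(Z_1)=\rho_1$. Integrating over $(0,\bar B)$ and using (11), we get
$$T_2<\zeta\int_0^{\bar B}H_1(Z_1)\,dB\le T_1.$$

*Step 3.* Let $g(z)=\sinh u-u=z/R-\operatorname{arsinh}(z/R)$. This function is odd, with $g_z(0)=0$ and $g_{zz}>0$ for $z>0$. Taylor's formula gives
$$g(z)=\int_0^\infty g_{zz}(\zeta)\big[(z-\zeta)^+-(-z-\zeta)^+\big]d\zeta .$$
By (3), $\int zw\,d\sigma=0$. Hence
$$\int uw\,d\sigma=-\int g(z)\,w\,d\sigma=\int_0^\infty g_{zz}(\zeta)\,(T_1-T_2)\,d\zeta>0.\qquad∎$$

## 6. The limit problem

Now let $\varepsilon=0$, so that $w=e^{-V}$ with $V=x^2/4+y^2/2$. Let $\mathcal C$ be the class of curves in Theorem 1(c).

**Lemma 12.** *If $\gamma\in\mathcal C$ and $L(\gamma)<2\sqrt{2\pi}$, then $\mathcal C$ contains a closed geodesic $\gamma_0$ with $L(\gamma_0)\le L(\gamma)$.*

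*Proof.* Evolve $\gamma$ with inward normal speed $k-\nabla V\cdot\nu$, where $\nu$ is the outer normal. This is the analogue, for the weight $w$, of the flow of Drugan and Nguyen [DN]. It preserves both symmetries. The enclosed area $A$ and the weighted length satisfy
$$\frac{dA}{dt}=\frac32A-2\pi,\qquad \frac{dL}{dt}=-\oint(k-\nabla V\cdot\nu)^2w\,d\sigma .$$
In particular, $A\equiv4\pi/3$. Let $T$ be the unit tangent. Since $V$ is quadratic,
$$k_t=k_{\sigma\sigma}-(\nabla V\cdot T)k_\sigma+\big(k^2+\nabla^2V(\nu,\nu)-2\nabla^2V(T,T)\big)k .$$
So $k>0$ is preserved, and the curves stay in $\mathcal C$.

Let $a$ and $b$ be the positive intercepts of the evolving curve with the $x$- and $y$-axes. Convexity and symmetry give $2ab\le4\pi/3\le4ab$, and
$$L\ge2e^{-a^2/4}\int_{-b}^be^{-y^2/2}dy,\qquad L\ge2e^{-b^2/2}\int_{-a}^ae^{-x^2/4}dx .$$
If one intercept tended to infinity along a sequence of times, the other would tend to zero. Then $\liminf L\ge2\sqrt{2\pi}$, which is impossible. So $a$ and $b$ are bounded above and bounded away from zero.

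The curves are therefore radial graphs with uniform $C^1$ bounds and a uniform positive lower bound. The radial function solves a uniformly parabolic quasilinear equation. By the Hölder gradient and Schauder estimates [L], the flow exists for all time with all derivatives bounded.

Along a sequence of times with $dL/dt\to0$, a subsequence converges smoothly to a convex closed geodesic. It has both symmetries and encloses area $4\pi/3$. On it, $xc\ge0$, $ys\ge0$ and $xc+ys>0$. Hence $k=\frac12xc+ys>0$. ∎

**Lemma 13.** *Some $\gamma\in\mathcal C$ has $L(\gamma)<1.233\sqrt{4\pi}<2\sqrt{2\pi}$.*

*Proof.* Take the ellipse $(a\cos t,\sqrt2\,a\sin t)$ with $a^2=2\sqrt2/3$. With $q=1/\sqrt8$,
$$\frac L{\sqrt{4\pi}}=\sqrt\pi\,2^{1/4}e^{-5\sqrt2/12}\cdot\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\tfrac13\cos t}\;e^{q\cos t}\,dt .$$
The first factor is $1.169289\ldots<1.1693$.

Put $\mu_j=\frac1{2\pi}\int_0^{2\pi}\cos^jt\;e^{q\cos t}dt$. Expanding the exponential gives
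$$\begin{aligned}\mu_0&=1+\tfrac{q^2}4+\tfrac{q^4}{64}+\dots<1.0315,&\mu_1&=\tfrac q2+\tfrac{q^3}{16}+\tfrac{q^5}{384}+\dots<0.17956,\\ \mu_2&=\tfrac12+\tfrac{3q^2}{16}+\tfrac{5q^4}{384}+\dots>0.5236,\qquad&\mu_3&=\tfrac{3q}8+\tfrac{5q^3}{96}+\dots<0.135.\end{aligned}$$
For $v>-1$ we have $\sqrt{1+v}\le1+\frac v2-\frac{v^2}8+\frac{v^3}{16}$. So the second factor is at most
$$\mu_0+\frac{\mu_1}6-\frac{\mu_2}{72}+\frac{\mu_3}{432}<1.05447 .$$
Finally, $1.1693\times1.05447<1.233$. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** Let $\gamma_0\in\mathcal C$ be any closed geodesic for $\varepsilon=0$. One exists by Lemmas 12 and 13. By symmetry, its right half is an ordered oval. Proposition 10 continues it to closed geodesics $\gamma_\varepsilon$ for $0\le\varepsilon\le1/\sqrt2$.

For $m\ge1$, let $L(m)$ be the weighted length of $\gamma_\varepsilon$ at $\varepsilon=1/\sqrt{2m}$. At fixed $(x,r)$ we have $\partial_m\log\rho=u$. The first variation of length vanishes at a closed geodesic, so
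$$\frac{dL}{dm}=\oint uw\,d\sigma,\qquad \frac{d\log I}{dm}=\delta .$$
By Proposition 11,
$$0<\frac{d\log L}{dm}<\frac{d\log I}{dm}.$$
Thus $L$ is strictly increasing and $L/I$ is strictly decreasing on $[1,\infty)$.

For $m=n-1$, the curve generates an embedded self-shrinking doughnut. By Theorem U, this doughnut is $A_n$. By (1),
$$\Lambda_n=\frac{L(n-1)}{I(n-1)},\qquad \kappa_n=\frac{L(n-1)}{\sqrt{4\pi}}.$$
This proves (a) and (b).

Letting $\varepsilon\to0$, the translated profile curves converge smoothly to $\gamma_0$, and $\kappa_n\to L(\gamma_0)/\sqrt{4\pi}$. So every closed geodesic in $\mathcal C$ has length $\sqrt{4\pi}\,\kappa_\infty$. By Lemmas 12 and 13, this length is the minimum of $L$ on $\mathcal C$, and $\kappa_\infty<1.233$. This proves (c). ∎

**Proof of Theorem 2.** By [S], [HW] and Theorem 1(a), the hyperplane, the sphere and the cylinder have entropy at most
$$\lambda(S^1)\le\Lambda_{n+1}<\Lambda_n.$$
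So, by Theorem U, $\max_{\mathcal R_n}\lambda=\Lambda_n$, and the maximum is attained only by rotations of $A_n$.

By Theorem 1(a), $\Lambda_n\le\Lambda_2$, with equality only for $n=2$. Theorem 1 also gives
$$\sqrt2\,\kappa_\infty=\lim_{j\to\infty}\Lambda_j<\Lambda_n<\kappa_\infty\lambda(S^{n-1})<1.233\,\lambda(S^{n-1}).$$
In particular, $\Lambda_2<1.233\sqrt{2\pi/e}<15/8$.

The constant $\Lambda_2$ is attained and $\kappa_n\to\kappa_\infty$, so both constants are optimal. Stirling's formula gives $\lambda(S^{n-1})=\sqrt2+O(1/n)$, and the last assertion follows. ∎
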